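# The High-SNR Sum Capacity of the MIMO Broadcast Channel with Imperfect Channel Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the multiple antenna broadcast channel is known when the transmitter knows the channel exactly. When it has only a noisy estimate, existing converses determine the multiplexing gain but leave a gap that grows with the SNR. We consider $K$ users with $N$ antennas each, $M=KN$ transmit antennas, Rayleigh fading, and Gaussian estimation error of variance $\sigma^2$. For $\sigma^2=P^{-\alpha}$ we show that the sum capacity is
$$N\log P+(M-N)\log(1/\sigma^2)+c+o(1),$$
with an explicit constant $c$. This holds for every $\alpha\in(0,1)$ in fast fading, and for $\alpha\in(1/2,1)$ with any coherence time. Dirty paper coding with one common layer achieves it, and for two users block diagonalization can replace dirty paper coding. We also determine the sum capacity with analog feedback ($\alpha=1$) to within $o(1)$, provided that there are two users or at least 1.62 feedback symbols per channel coefficient. The converse applies to arbitrary codes and rests on a sharp entropy inequality for residual interference.

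## I. Introduction

With perfect channel state information at the transmitter (CSIT), dirty paper coding (DPC) achieves the capacity of the MIMO broadcast channel [2], and block diagonalization (BD) loses a known constant at high SNR [3]. In practice CSIT is obtained by feedback, and its errors leave residual interference. Ravindran and Jindal [1] bounded the resulting loss for BD, with quantized and with analog feedback. Zero forcing is treated in [4], [5]. These results describe particular schemes, and do not say how much of the loss is unavoidable.

That question was raised by Lapidoth, Shamai and Wigger [6]. For single-antenna users and error variance $P^{-\alpha}$, the aligned image sets argument of Davoodi and Jafar [7] bounds the multiplexing gain by $1+(K-1)\alpha$, and rate splitting achieves this value [9]. Two multi-antenna users are treated in [8]. The argument of [7] loses a term of order $\log\log P$, so it cannot distinguish between schemes with the same multiplexing gain. Higher rates have been obtained by adapting DPC to fading [10] and by combining it with rate splitting [11], without a matching converse.

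We determine the sum capacity up to a term that vanishes at high SNR. The coding scheme is of the kind studied in [10], [11]. The contribution is the converse, which has two main parts.

1. We prove a sharp lower bound on the entropy of residual interference, valid whatever the transmitter does to pre-cancel or align it.
2. We show that, in any nearly optimal code, every user can recover a common coarse description of the transmitted signal. This reduces large CSIT errors to small ones.

Some ingredients have earlier sources. The first part is derived from the Brascamp–Lieb inequality [14], [15]. Comparing several possible realizations of an uncertain channel goes back to [6], [13]. Our genie resembles those of the noisy-interference converses, such as [12]. Lemma 4 is a variant of the bound of [7] that tolerates dependence between the input and the channel.

## II. System Model

The transmitter has $M=KN$ antennas and each of $K\ge2$ users has $N$ antennas, as in [1]. Put $m=M-N$. User $k$ receives
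$$y_k=H_kx+z_k,\qquad H_k=G_k+\sigma\Phi_k\in\mathbb C^{N\times M}. \tag{1}$$
The estimates $G_k$, errors $\Phi_k$ and noises $z_k$ are independent and *standard*, meaning that their entries are i.i.d. $\mathcal{CN}(0,1)$. The noise is white. The matrices are constant over blocks of $T$ symbols and independent across blocks. The $M\times M$ matrix $G$ stacks $G_1,\dots,G_K$.

All terminals know the sequence of estimates, and user $k$ also knows $\Phi_k$. The transmitter has no other information. A code of length $n$ maps independent uniform messages $W=(W_1,\dots,W_K)$ and the estimates to inputs satisfying $\frac1n\sum_t\mathbb E\|x_t\|^2\le P$. The sum capacity is denoted by $C$. We let $P\to\infty$, with $\sigma$ depending on $P$.

Analog feedback with $\beta$ symbols per coefficient [1, Sec. V-B] is an instance of (1). After the estimate is normalized, the power changes by a factor $1-o(1)$, and $\sigma^2P\to1/\beta$.

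Logarithms are natural, $|\cdot|$ is the determinant, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\#$ is cardinality. Constants in $O(\cdot)$ depend only on $M$ and $N$. In converse arguments $n\to\infty$ before $P\to\infty$. We write
$$\lambda=\log(1/\sigma^2),\qquad \ell=\log\log P .$$

## III. Background

We subtract $\log\pi e$ per complex dimension from every differential entropy, so that a standard vector has $h=0$. Let $D(X)$ be the relative entropy of $X$ from the standard law, and $D(X|V)$ its conditional version. Then
$$D(X)=-h(X)+\mathbb E\|X\|^2-\dim X. \tag{2}$$
Three known facts are used.

**Variational inequality.** For standard $Z$, $D(X)\ge\mathbb Ef(X)-\log\mathbb Ee^{f(Z)}$. Taking $f=\|\cdot\|^2/2$ gives
$$\mathbb E\|X\|^2=O(\dim X+D(X)),\qquad h(X)=O(\dim X+D(X)). \tag{3}$$

**Geometric Brascamp–Lieb inequality** [14], [15]. Let $\Theta$ be a random matrix with orthonormal rows, independent of $\zeta$, with $\mathbb E\,\Theta^H\Theta\preceq I/K$. Then
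$$D(\Theta\zeta\,|\,\Theta)\le D(\zeta)/K. \tag{4}$$
The usual proof applies to any law of $\Theta$. The relative score of $\Theta\zeta$ is a conditional mean of $\Theta$ times the relative score of $\zeta$, so (4) holds for relative Fisher information. One then integrates along the Ornstein–Uhlenbeck flow, which commutes with $\Theta$.

**Marton's coupling** [16]. Any $X=(X_1,\dots,X_n)$ can be coupled to a standard $\tilde X$ so that $\mathbb E\,\#\{t:X_t\ne\tilde X_t\}\le\sqrt{nD(X)/2}$.

## IV. Analysis and Results

### A. Preliminary Calculations

Let $\Psi$ be a standard $N\times m$ matrix. For positive definite $m\times m$ matrices, define
$$\psi(\Sigma)=\mathbb E\log|I+\Psi\Sigma\Psi^H|,\qquad \varphi(\Sigma)=\tfrac1K\log|\Sigma|-\psi(\Sigma),\qquad \varphi^+(\Gamma)=\max_{0\prec\Sigma\preceq\Gamma}\varphi(\Sigma).$$

**Lemma 1.**

(a) $\varphi$ is maximized at $\theta_*I$, where $\theta_*$ is the unique solution of $\mathbb E\operatorname{tr}(I+\theta\Psi\Psi^H)^{-1}=N/K$.

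(b) $\varphi^+(\Gamma)=\varphi(\Gamma)$ whenever $\Gamma\preceq I/m$.

(c) $\varphi^+$ is nondecreasing, and $\varphi^+(c\Gamma)\le\varphi^+(\Gamma)+\frac mK\log c$ for $c\ge1$.

In the next lemma, $\xi$ is the signal that leaks through the CSIT error. The vector $a$ represents an arbitrary attempt to counter it.

**Lemma 2.** Let $a_t\in\mathbb C^N$ and $\xi_t\in\mathbb C^m$, $1\le t\le n$, have finite second moments, with $\mathbb E\,\xi_t\xi_t^H\preceq\Gamma_t$. Let $\Omega$ be any side information. Let $z$ be standard, and let each $\Psi_t$ be standard, with any dependence across $t$. If $(a,\xi,\Omega)$, $(\Psi_t)_t$ and $z$ are mutually independent, then
$$h\big((a_t+\Psi_t\xi_t+z_t)_t\,\big|\,\Psi,\Omega\big)\ \ge\ \frac1K\,h(\xi|\Omega)-\sum_t\varphi^+(\Gamma_t). \tag{5}$$

*Proof of Lemmas 1 and 2:* See Appendix A. ∎

The factor $1/K$ makes the entropy of the input cancel when (5) is summed over the users.

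**Lemma 3.** Let $T=1$ and $\lambda\ge\ell^4$. Consider codes with vanishing error probability and sum rate $R\ge N\log P+m\lambda-\ell$. There is a discrete random variable $V$ with the following properties.

- $(W,G,V)$ is independent of all the errors and noises.
- $V$ determines a set of times $\mathcal T$, with $\mathbb E\,\#\mathcal T=O(n/\ell^3)$.
- $V$ determines points $c_t$ with $\|x_t-c_t\|^2\le2M\sigma^{-3}$ for all $t\notin\mathcal T$.
- $H(V|y_k,\Phi_k,G)\le n\,o(1)$ for every $k$.

*Proof:* See Appendix B. ∎

Let the rows of $A_k$ and $B_k$ be orthonormal bases of the row space of $G_k$ and of its orthogonal complement. For an $M\times M$ covariance $Q$, put
$$u(Q)=\frac1K\sum_k\log|A_kQA_k^H|,\qquad Q_{|k}=(B_kQ^{-1}B_k^H)^{-1}.$$
For $x\sim\mathcal{CN}(0,Q)$, the matrix $Q_{|k}$ is the covariance of $B_kx$ given $A_kx$. It is nondecreasing in $Q$, and
$$|Q|=|A_kQA_k^H|\,|Q_{|k}|. \tag{6}$$
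Finally, define
$$C_0=N\log P+m\log\frac1{\sigma^2}+\mathbb E\log|GG^H|,$$
$$\mu=\mathbb E\max_{Q\succeq0,\ \operatorname{tr}Q=1}u(Q),\qquad \kappa=m\log\theta_*-K\psi(\theta_*I).$$

### B. Sum capacity with strong residual interference

**Theorem 1.** Suppose that $\sigma^2P\to\infty$ and that either

(i) $\sigma^4P\to0$, with $T$ arbitrary, or

(ii) $T=1$ and $\sigma^2\le\exp(-(\log\log P)^4)$.

Then
$$\boxed{\,C=N\log P+(M-N)\log\frac1{\sigma^2}+\mathbb E\log|GG^H|+\mu+\kappa+o(1).\,} \tag{7}$$

*Proof:* See Appendix C for the converse and Appendix D for achievability. ∎

Condition (ii) includes $\sigma^2=P^{-\alpha}$ for every $\alpha\in(0,1)$. The optimal scheme sends dirty paper coded private messages with total covariance $(\theta_*/\sigma^2)I$. The remaining power carries a layer that all users decode, and $\mu$ is the beamforming gain of that layer.

### C. Sum capacity with bounded residual interference

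Now let $\sigma^2P\to\rho\in(0,\infty)$. This is the bounded-loss regime studied in [1]. A *policy* is a possibly randomized choice of $0\prec Q'\preceq Q$ as a function of $G$, with $\mathbb E\operatorname{tr}Q\le1$. Taking suprema over policies, define
$$L(\rho)=\sup\mathbb E\Big[u(Q)+\sum_k\varphi(\rho Q'_{|k})\Big],\qquad U(\rho)=\sup\mathbb E\Big[u(Q)+\sum_k\varphi^+(\rho Q_{|k})\Big].$$

**Theorem 2.** For every $T$,
$$C_0+L(\rho)-o(1)\le C\le C_0+U(\rho)+o(1).$$
The bounds coincide in each of the following cases.

(a) $K=2$, for every $\rho$.

(b) $\rho(1+\rho)\le K/(K-1)$. Here no common layer is needed, and
$$C=M\log P+\mathbb E\log|GG^H|+\sup_{\mathbb E\operatorname{tr}Q\le1}\mathbb E\Big[\log|Q|-\sum_k\psi(\rho Q_{|k})\Big]+o(1). \tag{8}$$

*Proof:* See Appendices C, D and E. ∎

In the remaining cases we have not shown that the bounds meet. Their difference is $O(1/\rho)$ as $\rho\to\infty$. Indeed $U\le\mu+\kappa$, and the policy used for Theorem 1 gives $L\ge\mu+\kappa+N\log(1-M\theta_*/\rho)$ when $\rho>M\theta_*$.

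## V. Performance Comparison

### A. Block diagonalization vs. dirty paper coding

Let $K=2$, and let $V_1,V_2$ be the orthonormal BD precoders computed from the estimates. The covariance $Q'=V_1V_1^H+V_2V_2^H$ satisfies $Q'_{|1}=Q'_{|2}=I$, just as the identity does. It can therefore replace $I$ as the shape of the private covariance in Appendix D. The two private signals $G_1x_p$ and $G_2x_p$ are then independent, so no binning is needed.

Thus, *for two users, BD with a common layer achieves (7)*. The constant advantage of DPC under perfect CSIT [3] disappears. For $K\ge3$ this substitution is unavailable, because it would require the BD precoders to be mutually orthogonal.

### B. Analog feedback

Here $\rho=1/\beta$. Theorem 2 gives the capacity for every $\beta$ when $K=2$, and for $\beta\ge(1+\sqrt5)/2$ for all $K$.

With perfect CSIT the sum capacity is $M\log(P/M)+\mathbb E\log|GG^H|+o(1)$ [3]. The policy $Q=Q'=I/M$ shows that the limiting loss per user is at most
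$$\psi\Big(\frac{I}{M\beta}\Big)\le N\log\Big(1+\frac{M-N}{M\beta}\Big).$$
The right side is the bound obtained for BD in [1].

The loss is also strictly positive for every finite $\beta$. By (23) below, the total loss is at least
$$\inf\mathbb E\Big[\sum_k\chi(\rho Q_{|k})-\log|MQ|\Big],$$
where $\chi$ is positive and nondecreasing. The mean of $-\log|MQ|$ is nonnegative, and it tends to zero only if $Q\to I/M$ in probability. Hence the infimum is positive. The non-vanishing loss of analog feedback suggested by the bounds in [1] is therefore suffered by every coding scheme.

### C. A numerical example

Let $K=2$ and $N=1$, and let $\gamma_E$ be Euler's constant. Then $\mathbb E\log|GG^H|=1-2\gamma_E$.

The maximum of $u$ is $\log\frac{1+\cos\vartheta}2$, where $\vartheta$ is the angle between the estimates. Since $\cos^2\vartheta$ is uniform on $[0,1]$, we get $\mu=\frac12-\log2$.

The equation for $v=1/\theta_*$ is $ve^vE_1(v)=\frac12$, with $E_1$ the exponential integral. This gives $\theta_*\approx1.639$ and $\kappa=\log\theta_*-\theta_*$. Hence $C-\log(P/\sigma^2)$ converges to approximately $-1.49$ nats.

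## VI. Conclusion

Under Gaussian CSIT error, DPC with one common layer achieves the sum capacity to within a vanishing gap, for every CSIT exponent in $(0,1)$ in fast fading. When the residual interference is small enough, DPC that treats it as noise is already asymptotically optimal.

Three cases remain open: $K\ge3$ with finite $\rho$ above the threshold of Theorem 2; $T>1$ with $\alpha\le1/2$; and non-additive errors, such as those of the random subspace codebooks in [1].

## Appendix A: Proof of Lemmas 1 and 2

Write $\tilde\Psi=\Psi\Sigma^{1/2}$. Then
$$\nabla\varphi(\Sigma)=\Sigma^{-1/2}(I/K-\Lambda)\Sigma^{-1/2},\qquad \Lambda=\mathbb E\,\tilde\Psi^H(I+\tilde\Psi\tilde\Psi^H)^{-1}\tilde\Psi .$$

**Lemma 1.** (a) By unitary invariance and the Cauchy–Binet formula, $\varphi$ is a symmetric concave function of the logarithms of the eigenvalues of $\Sigma$. It therefore suffices to consider $\Sigma=\theta I$. The derivative in $\log\theta$ is $\mathbb E\operatorname{tr}(I+\theta\Psi\Psi^H)^{-1}-N/K$. Since $m\ge N$, this decreases strictly from a positive value to $-N/K$.

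(b) Take $\Sigma$ diagonal, with entries $s_j\le1/m$. Then $\Lambda$ is diagonal. The matrix inversion lemma and Jensen's inequality give $\Lambda_{jj}\le Ns_j/(1+Ns_j)\le1/K$. So $\nabla\varphi\succeq0$ on $\{\Sigma\preceq I/m\}$.

(c) This follows from the definition and the monotonicity of $\psi$.

**Lemma 2.** Let $\Sigma_t$ attain $\varphi^+(\Gamma_t)$. Moving from $\Sigma_t$ in a negative semidefinite direction, or toward $\Gamma_t$, cannot increase $\varphi$. Hence
$$\Lambda_t\preceq I/K,\qquad \operatorname{tr}[\nabla\varphi(\Sigma_t)(\Gamma_t-\Sigma_t)]\le0. \tag{9}$$
By unitary invariance, $\mathbb E(I+\tilde\Psi_t\tilde\Psi_t^H)^{-1}=b_tI$, where $Nb_t=N-\operatorname{tr}\Lambda_t$. By (9), $1/K\le b_t\le1$. Put $\tau_t=1/(Kb_t)\le1$.

Let $z'_t\in\mathbb C^N$ and $z''_t\in\mathbb C^M$ be standard. Let $\Xi_t$ be a uniformly distributed $N\times M$ matrix with orthonormal rows. Take all of these independent of each other and of everything else. Define
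$$\Theta_t=(I+\tilde\Psi_t\tilde\Psi_t^H)^{-1/2}\big[\sqrt{\tau_t}\,I,\ \ \tilde\Psi_t,\ \ \sqrt{1-\tau_t}\,\Xi_t\big],\qquad 
\zeta_t=\begin{pmatrix}a_t/\sqrt{\tau_t}+z'_t\\ \Sigma_t^{-1/2}\xi_t\\ z''_t\end{pmatrix}.$$
The rows of $\Theta_t$ are orthonormal. By sign symmetry,
$$\mathbb E\,\Theta_t^H\Theta_t=\operatorname{diag}\big(I/K,\ \Lambda_t,\ (1-\tau_t)b_tI/K\big)\preceq I/K.$$
Apply (4), conditionally on $\Omega$, to $\Theta=\operatorname{diag}(\Theta_1,\dots,\Theta_n)$. Using (2) and averaging over $\Omega$,
$$h(\Theta\zeta|\Theta,\Omega)\ge\frac1Kh(\zeta|\Omega)-\sum_t\operatorname{tr}\big[(I/K-\mathbb E\,\Theta_t^H\Theta_t)(\mathbb E\,\zeta_t\zeta_t^H-I)\big].$$
In each trace, the first and third blocks contribute zero. The second contributes at most zero, by (9).

Conditioning on $a$ gives
$$h(\zeta|\Omega)\ge h(\xi|\Omega)-\sum_t\log|\Sigma_t|.$$
Finally, $\sqrt{\tau_t}z'_t+\sqrt{1-\tau_t}\,\Xi_tz''_t$ is standard given $\Xi_t$. So $h(\Theta\zeta|\Theta,\Omega)$ equals the left side of (5) minus $\sum_t\psi(\Sigma_t)$. This proves (5). ∎

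## Appendix B: Proof of Lemma 3

### A comparison lemma

Assume $\sigma\le1$, and put $\varepsilon(\delta)=\delta(\ell+\log(1/\delta))$ for $0<\delta\le1$. In this subsection, $V$ is any random variable that determines $G$ and a set of times $\mathcal D$ with $\mathbb E\,\#\mathcal D\le n\delta$.

An *observation of type $k$* is a pair $(\Phi,y)$ with
$$y_t=H_tx_t+z_t,\qquad H_t=G_{kt}+\sigma\Phi_t,\qquad t\in\mathcal D.$$
Here $(\Phi,z)$ may have any joint law with $(W,V)$. The *defect* of the observation is $d=D(\Phi,z|W,V)$.

**Lemma 4.** For observations $(\Phi,y)$ of type $k$ and $(\tilde\Phi,\tilde y)$ of type $j$, with defects $d$ and $\tilde d$,
$$h(\tilde y|\tilde\Phi,V)\le h(y|\Phi,V)+\mathbf 1_{j\ne k}\,N\lambda\,\mathbb E\,\#\mathcal D+O\big(n\varepsilon(\delta)+d+\tilde d\big).$$

*Proof:* Sums run over $t\in\mathcal D$. Draw $W'$ from the posterior law of $W$ given $(y,\Phi,V)$. Put
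$$\Delta_t=x_t(W)-x_t(W'),\qquad r_{jt}=\log(1+\sigma^2\|\Delta_t\|^2+\|G_{jt}\Delta_t\|^2).$$

*Lower bound.* We have $h(y|\Phi,V)=I(W;y|\Phi,V)+h(z|W,\Phi,V)$. The last term is $O(n\delta+d)$ by (3). Also,
$$\begin{aligned}I(W;y|\Phi,V)&\ge I(W;W'|\Phi,V)\\&=I(W;W'|V)+D(\Phi|W,W',V)-D(\Phi|W,V)-D(\Phi|W',V)+D(\Phi|V).\end{aligned}$$
The tuples $(W',y,\Phi,V)$ and $(W,y,\Phi,V)$ have the same law. So both subtracted terms are at most $d$, and
$$\mathbb E\sum\|H_t\Delta_t\|^2\le4\,\mathbb E\|z\|^2=O(n\delta+d).$$
The variational inequality with $f=-\sum\|H_t\Delta_t\|^2$ gives, after a Gaussian integration,
$$D(\Phi|W,W',V)\ge\mathbb E\sum\Big[N\log(1+\sigma^2\|\Delta_t\|^2)+\frac{\|G_{kt}\Delta_t\|^2}{1+\sigma^2\|\Delta_t\|^2}\Big]-O(n\delta+d).$$
Since $v\ge N\log(1+v)-O(1)$ for $v\ge0$, we obtain
$$h(y|\Phi,V)\ge I(W;W'|V)+N\,\mathbb E\sum r_{kt}-O(n\delta+d). \tag{10}$$

*Upper bound.* We may take $(\tilde\Phi,\tilde z)$ independent of $W'$ given $(W,V)$. With $e_t=\tilde H_t\Delta_t+\tilde z_t$,
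$$h(\tilde y|\tilde\Phi,V)\le I(W;W'|V)+h(e|V).$$
Bound the entropy of each $e_t$ by its cross-entropy with the density proportional to $(1+\|e\|^2)^{-N-1/\log P}$. The normalizing constant is $O(\log P)$. Moreover,
$$\log(1+\|e_t\|^2)\le r_{jt}+\|\tilde\Phi_t\|^2+\|\tilde z_t\|^2+O(1).$$
Jensen's inequality gives $\mathbb E\sum r_{jt}=O(n\delta\log(P/\delta))$. Together with (3), this yields
$$h(\tilde y|\tilde\Phi,V)\le I(W;W'|V)+N\,\mathbb E\sum r_{jt}+O(n\varepsilon(\delta)+\tilde d). \tag{11}$$

For $j=k$, compare (10) and (11). For $j\ne k$, also use $r_{jt}\le r_{kt}+\lambda+\log(1+\|G_t\|^2)$. By Jensen's inequality, the last term has expected sum $O(n\varepsilon(\delta))$. ∎

We now construct $V$ from *virtual users*. These observe the same input through independent copies of the errors and noises. All entropies below are conditioned on $G$.

### Step 1: Each user can locate most inputs

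Let $W^{(k)}$ be the posterior sample of virtual user $k$, based on all $n$ times. Put $\Delta_{kt}=x_t(W)-x_t(W^{(k)})$ and
$$r_{kt}=\big\lceil\log(1+\sigma^2\|\Delta_{kt}\|^2+\|G_{kt}\Delta_{kt}\|^2)\big\rceil.$$
These are nonnegative integers with average mean $O(\log P)$, so the whole array $r$ has entropy $O(n\ell)$. Write $I_r$ for mutual information conditioned on $r$. It differs from the unconditioned one by $O(n\ell)$. By (10),
$$I_r(W;W^{(k)})\le I(W;y_k|\Phi_k)-N\sum_t\mathbb Er_{kt}+O(n\ell). \tag{12}$$

Take a further independent copy of user $k$'s channel, and add Gaussian noise of variance $e^{r_{kt}}$ to its output at time $t$. Let $Y_k$ consist of this output and its channel matrices. Adding independent noise does not reduce entropy, so
$$I_r(W;Y_k)\ge I(W;y_k|\Phi_k)-N\sum_t\mathbb Er_{kt}-O(n\ell).$$
Subtracting the contribution of $x(W^{(k)})$ from $Y_k$ leaves a signal no stronger than the noise. Hence $I_r(W;Y_k|W^{(k)})=O(n)$. With (12), this gives
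$$I_r(W;W^{(k)}|Y_k)=I_r(W;W^{(k)})+I_r(W;Y_k|W^{(k)})-I_r(W;Y_k)=O(n\ell).$$

Let $q_{kt}=\min_{j\le k}r_{jt}$. Given $r$, the samples $W^{(<k)}$ locate $x_t$ to within squared distance $e^{\lambda+q_{k-1,t}}$. The samples and $Y_k$ are mutually independent given $(W,r)$. For $k\ge2$, the Gaussian maximum entropy bound therefore gives
$$\begin{aligned}I_r(W;W^{(k)}|W^{(<k)})&\le I_r(W;Y_k|W^{(<k)})+I_r(W;W^{(k)}|Y_k)\\&\le N\sum_t\mathbb E(\lambda+q_{k-1,t}-r_{kt})^++O(n\ell).\end{aligned} \tag{13}$$

At each time, $(\lambda+q_{k-1}-r_k)^+\le\lambda+q_{k-1}-q_k$. Using this for $k<K$,
$$\begin{aligned}-r_1+\sum_{k=2}^K(\lambda+q_{k-1}-r_k)^+&\le(K-2)\lambda-q_{K-1}+(\lambda+q_{K-1}-r_K)^+\\&\le(K-1)\lambda-\min(\lambda,r_K).\end{aligned}$$
The $k$th component of $W^{(k)}$ equals $W_k$ with probability tending to one. Add (12) for $k=1$ to (13) for $k\ge2$, and use $I(W;y_1|\Phi_1)\le nN\log P+O(n)$. Fano's inequality gives
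$$R\le N\log P+m\lambda-\frac Nn\sum_t\mathbb E\min(\lambda,r_{Kt})+O(\ell).$$
Any user can be placed last. The assumptions on $R$ and $\lambda$ now imply, for every $k$,
$$\frac1n\sum_t\Pr(r_{kt}>\lambda/4)=O(\ell^{-3}). \tag{14}$$

### Step 2: Definition of $V$

Partition $\mathbb C^M$ into cubes of side $\sigma^{-3/2}$, with a uniformly random shift. If $r_{kt}\le\lambda/4$, then $\|\Delta_{kt}\|\le\sigma^{-5/4}$. In that case $x_t(W)$ and $x_t(W^{(k)})$ lie in different cubes with probability $O(\sigma^{1/4})=O(\ell^{-3})$.

Let $\mathcal T$ be the set of times at which some virtual user's MAP estimate of the cube containing $x_t$ is wrong. By (14), we can fix the shift so that $\mathbb E\,\#\mathcal T=O(n\ell^{-3})$. Consequently $H(\mathcal T)=O(n\ell^{-3}\log\ell)$.

Let $V$ consist of $\mathcal T$ and the centers $c_t$ of the cubes containing $x_t$, for $t\notin\mathcal T$. The first three properties in Lemma 3 hold. The variables $(\Phi,z,y)$ of virtual user $k$ satisfy
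$$H(V|y,\Phi)\le H(\mathcal T),\qquad D(\Phi,z|W,V)=I(\Phi,z;V|W)\le H(\mathcal T). \tag{15}$$

### Step 3: The actual users also learn $V$

Apply Marton's coupling conditionally on $(W,G,V)$. It produces a standard pair $(\tilde\Phi,\tilde z)$, independent of $(W,G,V)$, that agrees with $(\Phi,z)$ outside a set $\mathcal D$. Here
$$\mathbb E\,\#\mathcal D\le n\delta,\qquad \delta=O(\ell^{-3/2}\sqrt{\log\ell}),$$
so that $\varepsilon(\delta)\to0$. The resulting observation $(\tilde\Phi,\tilde y)$ has the same joint law with $(W,G,V)$ as that of the actual user $k$.

Put $V'=(G,V,\mathcal D,(\Phi_t,y_t)_{t\notin\mathcal D})$. By the chain rule, the two observations restricted to $\mathcal D$ have defects at most $H(\mathcal T)+H(\mathcal D)$ given $V'$. Then
$$\begin{aligned}h(\tilde y,\tilde\Phi|V)-h(y,\Phi|V)&\le H(\mathcal D)+h(\tilde y_{\mathcal D},\tilde\Phi_{\mathcal D}|V')-h(y_{\mathcal D},\Phi_{\mathcal D}|V')\\&\le O\big(n\varepsilon(\delta)+H(\mathcal T)\big)=n\,o(1).\end{aligned}$$
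The second inequality uses (3) for the channel matrices, and Lemma 4 with $j=k$ for the outputs.

Since $h(\tilde y,\tilde\Phi)=h(y,\Phi)$, it follows that $I(V;\tilde y,\tilde\Phi)\ge I(V;y,\Phi)-n\,o(1)$. By (15), $H(V|\tilde y,\tilde\Phi)\le n\,o(1)$. ∎

## Appendix C: Proof of the Converse in Theorems 1 and 2

Write $X\lesssim Y$ for $X\le Y+n\,o(1)$. There are two cases.

- Under condition (i), which includes Theorem 2, take $V$ constant, $\mathcal T=\emptyset$, $c_t=0$ and $p=P$.
- Under condition (ii), there is nothing to prove unless $R\ge N\log P+m\lambda-\ell$. Take $V$ from Lemma 3, and $p=2M\sigma^{-3}$.

In both cases $\omega=\sigma\sqrt{1+\sigma^2p}\to0$. Set $s=\omega/\sigma^2$, so that
$$\sigma^2s=\frac{1+\sigma^2p}{s}=\omega,\qquad \frac sP\to0 .$$
Let $\mathcal G$ be the complement of $\mathcal T$, and let $g=\mathbb E\,\#\mathcal G$. With fresh standard noise $v$, define
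$$S_t=G_tx_t+\sqrt s\,v_t,\qquad \tilde x_t=G_t^{-1}S_t,\qquad t\in\mathcal G.$$
Let $S^k$ be the sequence of $k$th blocks of $S$, and put $\Omega_k=(S^k,y_{k\mathcal T})$. The expression $h(S|\Omega_k)$ refers to the remaining blocks. In Steps 1 and 2, all entropies are conditioned on $G$, $V$ and all the errors $\Phi$.

### Step 1: Two entropy estimates

We have $y_{kt}-S^k_t-\sigma\Phi_{kt}c_t=\sigma\Phi_{kt}(x_t-c_t)+z_{kt}-\sqrt s\,v^k_t$. The maximum entropy bound and the choice of $s$ give
$$h(y_{k\mathcal G}|\Omega_k)\lesssim gN\log s,\qquad h(S^k|y_k)\lesssim gN\log s. \tag{16}$$

Next, put
$$y'_t=G_{kt}x_t+\sigma\Phi_{kt}\tilde x_t+z_{kt}=y_{kt}+\sqrt\omega\,\Phi_{kt}G_t^{-1}v_t.$$
Split $z_{kt}$ into independent parts of variances $1-\sqrt\omega$ and $\sqrt\omega$. Add the first part to $H_{kt}x_t$ and the second to $\sqrt\omega\,\Phi_{kt}G_t^{-1}v_t$. Observing these two sums separately is at least as informative about the two signals as observing their total $y'_t$. Hence
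$$\begin{aligned}h(y'|\Omega_k,W_k)&\le h(y_{k\mathcal G}|\Omega_k,W_k)-nN\log(1-\sqrt\omega)+nN\,\mathbb E\log(1+\sqrt\omega\|G^{-1}\|^2)\\&\lesssim h(y_{k\mathcal G}|\Omega_k,W_k).\end{aligned}$$
The last step uses $\mathbb E\log(1+\|G^{-1}\|^2)<\infty$.

Let $\xi_t=\sigma(B_{kt}-J_tA_{kt})\tilde x_t$, where $J_t$ is any matrix determined by $G$. Since $S^k$ determines $A_{kt}\tilde x_t$, the vector $y'_t$ equals
$$G_{kt}x_t+(\Phi_{kt}B_{kt}^H)\xi_t+z_{kt}$$
up to a known shift. A linear change of variables gives
$$h(\xi|\Omega_k,W_k)=h(S|\Omega_k,W_k)-\mathbb E\sum_{t\in\mathcal G}\Big[m\lambda+\log\frac{|G_tG_t^H|}{|G_{kt}G_{kt}^H|}\Big].$$
Let $\Gamma_{kt}\succeq\mathbb E[\xi_t\xi_t^H|G,V]$. Applying Lemma 2 for each value of $(G,V)$ yields
$$h(y_{k\mathcal G}|\Omega_k,W_k)\gtrsim\frac1Kh(S|\Omega_k,W_k)-F_k, \tag{17}$$
where
$$F_k=\mathbb E\sum_{t\in\mathcal G}\Big[\frac{m\lambda}K+\frac1K\log\frac{|G_tG_t^H|}{|G_{kt}G_{kt}^H|}+\varphi^+(\Gamma_{kt})\Big].$$

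### Step 2: Summation over the users

For any ordering of the users,
$$H(W)\le I(W;S)+\sum_kI(W_k;y_{k\mathcal T}|S,W_{<k})+\sum_kH(W_k|S,y_{k\mathcal T}). \tag{18}$$
The first term is $h(S)-gM\log s$.

The second term vanishes if $\mathcal T=\emptyset$. In general it equals
$$h(y_{1\mathcal T}|S)+\sum_{k<K}\big[h(y_{k+1,\mathcal T}|S,W_{\le k})-h(y_{k\mathcal T}|S,W_{\le k})\big].$$
Apply Lemma 4 to each bracket, with zero defects and $\delta=O(\ell^{-3})$. Averaged over the orderings, the second term is then
$$\lesssim\frac1K\sum_kh(y_{k\mathcal T}|S)+m\lambda\,\mathbb E\,\#\mathcal T.$$

For the third term, Fano's inequality and (17) give
$$\begin{aligned}H(W_k|S,y_{k\mathcal T})&=H(W_k|\Omega_k)-I(W_k;S|\Omega_k)\\&\lesssim h(y_{k\mathcal G}|\Omega_k)-\tfrac1Kh(S|\Omega_k,W_k)+F_k-I(W_k;S|\Omega_k)\\&\le h(y_{k\mathcal G}|\Omega_k)-\tfrac1Kh(S|\Omega_k)+F_k.\end{aligned}$$

Insert these bounds in (18), and use the identities
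$$h(S)+h(y_{k\mathcal T}|S)-h(S|\Omega_k)=h(\Omega_k)=h(y_k)+h(S^k|y_k)-h(y_{k\mathcal G}|\Omega_k).$$
This gives
$$H(W)\lesssim\sum_k\Big[\frac{h(y_k)+h(S^k|y_k)}K+\frac{K-1}Kh(y_{k\mathcal G}|\Omega_k)+F_k\Big]-gM\log s+m\lambda\,\mathbb E\,\#\mathcal T .$$
By (16), the terms in $\log s$ cancel.

We now make the conditioning explicit. We have $nR\le H(V|G)+H(W|V,G)$. By the last property in Lemma 3, or trivially when $V$ is constant,
$$H(V|G)+h(y_k|V,G,\Phi)\lesssim h(y_k|G,\Phi).$$
Therefore
$$nR\lesssim\frac1K\sum_kh(y_k|G,\Phi)+\sum_kF_k+m\lambda\,\mathbb E\,\#\mathcal T. \tag{19}$$

### Step 3: Evaluation

Let $Q_t=\mathbb E[x_tx_t^H|G]/P$, and put
$$\tilde Q_t=Q_t+\eta_t(G_t^HG_t)^{-1},\qquad \eta_t=\frac{1+s}P+\sigma^2\operatorname{tr}Q_t.$$
The maximum entropy bound gives
$$h(y_k|G,\Phi)\le\sum_t\mathbb E\log|PG_{kt}\tilde Q_tG_{kt}^H|.$$
The log-determinants in $F_k$ have finite second moments. By the Cauchy–Schwarz inequality, extending their sum from $\mathcal G$ to all times costs $n\,o(1)$. So (19) becomes
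$$R\le C_0+\frac1n\,\mathbb E\Big[\sum_tu(\tilde Q_t)+\sum_{t\in\mathcal G}\sum_k\varphi^+(\Gamma_{kt})\Big]+o(1). \tag{20}$$

It remains to restore the power constraint. Put $\eta=(1+s)/P+\sigma^2\to0$, and define
$$b_t=\max(1,\sqrt\eta\,\|G_t^{-1}\|^2),\qquad \hat Q_t=\frac{Q_t+\eta_t(G_t^HG_t)^{-1}/b_t}{1+\sqrt\eta}.$$
For a uniformly chosen time $t$,
$$\mathbb E\operatorname{tr}\hat Q_t\le1,\qquad \tilde Q_t\preceq b_t(1+\sqrt\eta)\hat Q_t,\qquad \mathbb E\log b_t\to0. \tag{21}$$

For Theorem 1, use $\varphi^+\le\kappa/K$ and
$$\mathbb Eu(\hat Q_t)\le\mu+N\,\mathbb E\log\operatorname{tr}\hat Q_t\le\mu.$$
Then (20) and (21) give $R\le C_0+\mu+\kappa+o(1)$.

For Theorem 2, $V$ is constant and $\mathbb E[\tilde x_t\tilde x_t^H|G]\preceq P\tilde Q_t$. Take $J_t$ to be the linear regression matrix for the covariance $\tilde Q_t$. We may then use $\Gamma_{kt}=\sigma^2P(\tilde Q_t)_{|k}$. Now (20), (21) and Lemma 1(c) give $R\le C_0+U(\rho)+o(1)$. ∎

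## Appendix D: Proof of Achievability in Theorems 1 and 2

Fix a policy, and symmetrize it over permutations of the users. Its randomness acts as a time-sharing variable. All information quantities below are conditioned on this variable and on the channel states.

Let $x=x_c+x_p$, where $x_c$ and $x_p$ are independent Gaussian vectors with covariances $P(Q-Q')$ and $PQ'$. Put $w_k=G_kx_p$. Superposition coding with successive Gel'fand–Pinsker binning [17, Chs. 7–8] achieves a common-layer rate $\min_kI(x_c;y_k)$, together with private rates
$$\big[I(w_k;y_k|x_c)-I(w_k;w_{<k})\big]^+.$$
The private rates sum to at least
$$\mathbb E\log|PGQ'G^H|-\sum_kh(w_k|y_k,x_c).$$

**Private layers.** Write $x_p=Jw_k+\xi$, with $\xi$ independent of $w_k$. After removing $x_c$, user $k$ observes
$$(I+\sigma\Phi_kJ)w_k+\sigma\Phi_k\xi+z_k.$$
Inverting the first matrix gives
$$h(w_k|y_k,x_c)\le\mathbb E\psi(\sigma^2PQ'_{|k})-\mathbb E\log|(I+\sigma\Phi_kJ)(I+\sigma\Phi_kJ)^H|.$$
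The last log-determinant is subharmonic in a complex variable replacing $\sigma$. Since the law of $\Phi_k$ is invariant under phase rotation, its mean is nonnegative.

**Common layer.** The same subharmonicity argument gives $\mathbb E\log|H_kQH_k^H|\ge\mathbb E\log|G_kQG_k^H|$. Applying Jensen's inequality to the interference term,
$$I(x_c;y_k)\ge\mathbb E\log\frac{|A_kQA_k^H|}{|A_kQ'A_k^H|}-\nu,$$
where
$$\nu=\mathbb E\log\big|I+(P^{-1}+\sigma^2\operatorname{tr}Q')(G_kQ'G_k^H)^{-1}\big|.$$
By symmetry, these quantities do not depend on $k$. Adding the rates and using (6),
$$C\ge C_0+\mathbb E\Big[u(Q)+\sum_k\varphi(\sigma^2PQ'_{|k})\Big]-\nu. \tag{22}$$

For Theorem 1, let $Q_*$ attain the maximum in the definition of $\mu$. Take
$$Q'=\frac{\theta_*}{\sigma^2P}I,\qquad Q=Q'+(1-\operatorname{tr}Q')Q_*.$$
Then $\nu\to0$, and (22) gives $C\ge C_0+\mu+\kappa-o(1)$.

For Theorem 2, add $\epsilon I$ to both $Q$ and $Q'$, and divide both by $1+M\epsilon$. For fixed $\epsilon>0$, dominated convergence gives $\nu\to0$. As $\epsilon\to0$, the terms in $\psi$ converge, and the log-determinants lose at most $M\log(1+M\epsilon)$. Hence $C\ge C_0+L(\rho)-o(1)$. ∎

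## Appendix E: Proof of the Equality Cases in Theorem 2

**(a)** Given $Q$, let $\rho\Sigma_k$ attain $\varphi^+(\rho Q_{|k})$. Then $\Sigma_k^{-1}-(Q_{|k})^{-1}$ is a positive semidefinite form on $\ker G_k$.

For $K=2$, the two kernels are almost surely complementary. The direct sum of the two forms is therefore a positive semidefinite form $\Delta$ on $\mathbb C^M$. The matrix $Q'=(Q^{-1}+\Delta)^{-1}$ satisfies $Q'\preceq Q$ and $Q'_{|k}=\Sigma_k$. Thus $L=U$.

**(b)** By (6), the integrand of $U$ equals
$$m\log\rho+\log|Q|-\sum_k\chi(\rho Q_{|k}),\qquad \chi(\Gamma)=\min_{0\prec J\preceq I}\Big[\psi(J^{1/2}\Gamma J^{1/2})-\tfrac1K\log|J|\Big]. \tag{23}$$
The function $\chi$ is positive and nondecreasing. Jensen's inequality gives
$$\frac{d\,\psi(c\Sigma)}{d\log c}\le\frac{Nc\operatorname{tr}\Sigma}{1+c\operatorname{tr}\Sigma}.$$
Hence, for $c\ge1$,
$$\chi(c\Gamma)\le\chi(\Gamma)+N\log\frac{1+c\operatorname{tr}\Gamma}{1+\operatorname{tr}\Gamma}.$$

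Let $f(c)$ be the supremum defining $U$ under the constraint $\mathbb E\operatorname{tr}Q\le c$. It is finite, and it is concave because policies may be randomized. Scaling $Q$, and using $\operatorname{tr}Q_{|k}\le\operatorname{tr}Q$ and Jensen's inequality, we get
$$f(c)\ge f(1)+M\log c-M\log\frac{1+c\rho}{1+\rho},\qquad c\ge1.$$
So the right derivative $\gamma$ of $f$ at $1$ is at least $M/(1+\rho)$.

Take a policy with value at least $f(1)-\epsilon$. Reduce each eigenvalue $q_i$ of $Q$ to $\min(q_i,1/\gamma)$. This saves power
$$a=\mathbb E\sum_i(q_i-1/\gamma)^+.$$
By (23), it lowers the value by at most
$$b=\mathbb E\sum_i\log^+(\gamma q_i).$$
Concavity gives $f(1)-\epsilon-b\le f(1)-\gamma a$, that is, $\gamma a-b\le\epsilon$. Since $v-1-\log v\ge\frac12\log^2v$ for $v\ge1$, it follows that $b\le\sqrt{2M\epsilon}$.

Thus $U$ is approached by policies with $Q\preceq(1+\rho)I/M$. For these,
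$$\rho Q_{|k}\preceq\frac{\rho(1+\rho)}MI\preceq\frac Im .$$
Lemma 1(b) gives $\varphi^+(\rho Q_{|k})=\varphi(\rho Q_{|k})$. Taking $Q'=Q$ proves $L=U$, and (6) gives (8). ∎
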